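\documentclass[reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\sI}{{\mathcal{I}}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Signature and degree of polynomials constant on a hyperplane]%
{Signature and degree of polynomials constant on a hyperplane and of CR maps of hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider indecomposable polynomials constant on the hyperplane associated to a hyperquadric of positive signature. We prove a sharp bound for the degree in terms of the number of negative coefficients alone, and likewise in terms of the number of positive coefficients alone. It follows that an indecomposable monomial map between affine hyperquadrics of signatures $\ell>0$ and $\ell'$ has degree at most $\ell'/\ell$, whatever the target dimension. The same argument gives the bound in terms of the total number of monomials conjectured by Lebl and Peters. In dimensions $4$ and higher we show that only generalized Whitney polynomials attain that bound. For indecomposable rational maps we show that no degree bound exists.
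\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

A polynomial of high degree that is constant on a hyperplane must have many terms, unless it splits into simpler pieces. We show in this paper that it must often have many terms of each sign. The question comes from CR geometry, where the number of terms is the target dimension of a map between hyperquadrics, and the signs determine the signature of the target.

Fix integers $a \geq 1$ and $b \geq 0$, and put
\begin{equation*}
n=a+b, \qquad \ell = \min(a-1,b), \qquad
s(x) = x_1+\cdots+x_a-x_{a+1}-\cdots-x_n .
\end{equation*}
The number $\ell$ is the signature of the hyperquadric $Q(a,b)$ given by $s(\abs{z_1}^2,\ldots,\abs{z_n}^2)=1$. Let $p$ be a real polynomial of degree $d$ with $p=1$ on $s=1$. We write $N_+$ and $N_-$ for the numbers of its positive and negative coefficients, and $N=N_++N_-$.

We always assume $p(0)=0$. If $p(0)\neq 1$, this is arranged by multiplying $p-1$ by a constant. The case $p(0)=1$ has to be excluded because of $1+x_1^k(s-1)$. Following Lebl and Peters~\cite{LP1}, we call $p$ \emph{indecomposable} if no sum of some, but not all, of the terms of $p-1$ vanishes on the hyperplane. Changing the signs of some variables affects neither $d$, nor $N$, nor indecomposability. When $b=0$, every $p$ with positive coefficients is indecomposable.

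The basic examples have the form
\begin{equation} \label{eq:chain}
p = 1+(s-1)(q_0+q_1+\cdots+q_{d-1}), \qquad q_0=1 .
\end{equation}
If each $q_j$, $j \geq 1$, is one of the terms of $s\,q_{j-1}$, then $p$ is a \emph{generalized Whitney polynomial}, and $N=(n-1)d+1$. The published degree bounds are as follows.

\begin{thm} \label{thm:known}
Let $p$ be indecomposable of degree $d$, with $p=1$ on $s=1$.
\begin{enumerate}[(i)]
\item (D'Angelo--Kos--Riehl~\cite{DKR} for positive coefficients, Lebl--Peters~\cite{LP1} in general) If $n=2$, then $d \leq 2N-3$, and this is sharp.
\item (Lebl--Peters~\cite{LP1,LP2}) If $n \geq 3$, $b=0$, and all coefficients are positive, then $d \leq \frac{N-1}{n-1}$. For $n\geq 4$ equality holds only for generalized Whitney polynomials.
\item (Lebl--Peters~\cite{LP1}, extending~\cite{DLP}) If $n \geq 3$, then $d \leq \frac43\,\frac{2N-3}{2n-3}$. If $n=3$ and the Newton diagram of $p$ has no overhang, then $d \leq \frac{N-1}{2}$.
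\end{enumerate}
\end{thm}

All of these estimates count every term of $p$. Our main result says that when $\ell>0$ the terms of either sign already control the degree.

\begin{thm} \label{thm:main}
Let $n \geq 3$, and let $p$ be indecomposable of degree $d$, with $p(0)=0$ and $p=1$ on $s=1$.
\begin{enumerate}[(i)]
\item We have the sharp estimates
\begin{equation} \label{eq:signed}
\ell d \leq N_- \qquad \text{and} \qquad \ell d \leq N_+-1 .
\end{equation}
\item We have the sharp estimate
\begin{equation} \label{eq:total}
(n-1)d \leq N-1 .
\end{equation}
\item If $n \geq 4$, then equality holds in \eqref{eq:total} if and only if $p$ is a generalized Whitney polynomial.
\item If $\ell \geq 2$ and equality holds in one of the estimates \eqref{eq:signed}, then $p$ has the form \eqref{eq:chain}, where each $q_j$ is a single term of degree $j$ and $q_{j-1}$ divides $q_j$.
\end{enumerate}
\end{thm}

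Estimate \eqref{eq:total} was conjectured in the introduction of~\cite{LP1}. When $a=b+1$ it is simply the sum of the two estimates \eqref{eq:signed}. Part (iii) is the nonhomogeneous case of a conjecture in \cite[\S~7]{LP1}. The conditions $n\geq4$ and $\ell\geq2$ cannot be dropped.

Part (i) also gives new information about polynomials with positive coefficients. Changing the signs of $j$ variables yields the next corollary. For $j=1$ it strengthens \cite[Theorem~7.3]{LP1}, according to which each variable occurs in at least $d$ terms.

\begin{cor}
Let $p$ have positive coefficients and degree $d$, with $p(0)=0$ and $p=1$ on $x_1+\cdots+x_n=1$. Choose any $j$ of the variables, where $1 \leq j \leq \frac{n-1}{2}$. Then at least $jd$ terms of $p$ have odd total degree in the chosen variables, and at least $jd+1$ terms have even total degree in them.
\end{cor}

We next state the result for CR maps. We regard $Q(a,b)$ as a subset of $\CP^n$, and write rational maps in homogeneous coordinates without a common factor. Indecomposability of maps is recalled in \S~\ref{section:CR}.

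\begin{thm} \label{thm:CR}
Let $n\geq3$, and let $f \colon Q(a,b) \subset \CP^n \to Q(a',b') \subset \CP^N$ be a monomial CR map of degree $d$ that is monomial-indecomposable and has linearly independent components. Put $\ell'=\min(a'-1,b')$.
\begin{enumerate}[(i)]
\item Suppose that some component of $f$ omits two of the homogeneous coordinates, as happens whenever $f$ is a polynomial map of $\C^n$. Then we have the sharp estimates
\begin{equation*}
\ell d \leq \ell' \qquad \text{and} \qquad (n-1)d \leq N-1 .
\end{equation*}
\item In general both estimates hold with $d$ replaced by $d-\lfloor d/n \rfloor$.
\end{enumerate}
\end{thm}

That the target signature, rather than the target dimension, governs such maps was discovered by Baouendi and Huang~\cite{BH} for $\ell'=\ell$. Baouendi, Ebenfelt and Huang~\cite{BEH} treated $\ell'<2\ell$. Their theorems concern general holomorphic maps, and $\ell'<2\ell$ is exactly the range in which our first estimate forces $d=1$. Seo~\cite{Seo} studied monomial maps with $\ell'=\ell+1$. Grundmeier, Lebl and Vivas~\cite{GLV} bounded the essential target dimension in terms of the target signature.

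The maps in Theorem~\ref{thm:CR} cannot be allowed to be rational, although this was conjectured in~\cite{LP1} for the second estimate. For spheres that estimate has recently been disproved, in low dimensions by Grundmeier and in all dimensions by Chen, Gao, Yin and Yuan; see~\cite{CGYY}. The degree of a sphere map is nevertheless bounded in terms of $n$ and $N$. We show in Proposition~\ref{prop:rational} that the degree of an indecomposable rational map between two fixed hyperquadrics can be arbitrarily large.

Two questions remain open here. We do not remove the loss of $\lfloor d/n\rfloor$ in Theorem~\ref{thm:CR}(ii), and we do not classify the sharp polynomials for $n=3$.

The proofs in \cite{DKR,LP1,LP2} count sign changes in a Newton diagram. We instead restrict the monomials of $p-1$ to a generic line. The main step, in \S~\ref{section:line}, is that for $n\geq3$ the restrictions span \emph{all} binary forms of degree $d$. In \S~\ref{section:bounds} we pass from lines to larger subspaces, using a linear form of Kneser's theorem due to Mirandola--Z\'emor~\cite{MZ} and Lovitz--Petrov~\cite{LoP}. We then restrict to a subspace lying in the hyperquadric, as in~\cite{GLV}. The span of the image of a generic line is also the basic invariant in~\cite{CGYY}, where it is bounded for sphere maps by a positivity argument. The cases of equality are treated in \S~\ref{section:sharp}.

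\section{Projectivized problem} \label{section:proj}

We work in the homogeneous setting of~\cite{LP1}, and we allow complex coefficients. Put $S=X_0+\cdots+X_n$.

\begin{defn}
Let $\sI(n)$ be the set of nonzero homogeneous polynomials in $\C[X_0,\ldots,X_n]$ that are divisible by $S$. Let $P \in \sI(n)$ have degree $d$, and write
\begin{equation*}
P=\sum_{\beta\in A} c_\beta X^\beta \quad (c_\beta \neq 0), \qquad N(P)=\abs{A}, \qquad Q = P/S .
\end{equation*}
For $B \subset A$ let $P_B=\sum_{\beta\in B}c_\beta X^\beta$. We call $P$ \emph{indecomposable} if $S$ divides no $P_B$ with $\emptyset \neq B \neq A$. We call $P$ \emph{reduced} if no variable divides it. For reduced $P$ we define
\begin{equation*}
e = e(P) = \max \{\, d-\beta_i-\beta_j : \beta \in A, \ i \neq j \,\} .
\end{equation*}
\end{defn}

Thus $e=d$ as soon as one term omits two variables. A reduced $P$ has a term without $X_0$, and some other variable has exponent at most $d/n$ in that term. Hence always
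\begin{equation} \label{eq:e}
d-\lfloor d/n \rfloor \leq e \leq d .
\end{equation}
We will prove the following form of the main result.

\begin{thm} \label{thm:proj}
Let $n\geq3$, and let $P\in\sI(n)$ be reduced and indecomposable, of degree $d$.
\begin{enumerate}[(i)]
\item Suppose that $P$ is real. Let $\sigma\in\{\pm1\}^{n+1}$, and suppose that the less frequent sign occurs $\ell+1 \geq 1$ times in $\sigma$. Then $P(\sigma_0X_0,\ldots,\sigma_nX_n)$ has at least $\ell e+1$ positive and at least $\ell e+1$ negative coefficients.
\item $N(P)\geq(n-1)e+2$.
\item Suppose that $n\geq4$ and equality holds in (ii), or that $\ell\geq2$ and one of the bounds in (i) is attained. Then $e=d$ and $Q$ has exactly $d$ terms.
\end{enumerate}
\end{thm}

Given $p$ as in Theorem~\ref{thm:main}, let $\sigma_0=-1$, let $\sigma_1,\ldots,\sigma_n$ be the coefficients of $s$, and define $P$ by
\begin{equation*}
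P(\sigma_0X_0,\ldots,\sigma_nX_n) = X_0^d \bigl( p(X_1/X_0,\ldots,X_n/X_0)-1 \bigr) .
\end{equation*}
Then $P\in\sI(n)$ is reduced and indecomposable. It contains $X_0^d$, so $e=d$. The right hand side has $N_+$ positive and $N_-+1$ negative coefficients. Therefore \eqref{eq:signed} and \eqref{eq:total} follow from Theorem~\ref{thm:proj}.

Let $K$ be the set of exponents of $Q$. The \emph{neighbors} of $\alpha\in K$ are the exponents of $X_0X^\alpha,\ldots,X_nX^\alpha$. Two points of $K$ are \emph{adjacent} if they have a common neighbor. The first assertion of the next lemma is from \cite[\S~2]{LP1}.

\begin{lemma} \label{lemma:connected}
If $P$ is reduced and indecomposable, then $K$ is connected and $\abs{K}\geq d$.
\end{lemma}

\begin{proof}
If $Q'$ is the part of $Q$ supported on a component of $K$, then $SQ'=P_B$ for some nonempty $B$. Hence $Q'=Q$. Now list the monomials of $Q$ so that each one after the first is adjacent to an earlier one. The degree of the greatest common divisor of the first $j$ monomials starts at $d-1$, ends at $0$, and drops by at most one at each step.
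\end{proof}

We now define the ranks on which the proof is based. Let $\F\subset\C$ be a countable algebraically closed field containing the coefficients of $P$. Fix $t_0,\ldots,t_n\in\C$ algebraically independent over $\F$.

\begin{defn}
For a multi-index $\beta$ put
\begin{equation*}
\varphi_\beta(u)=\prod_{i=0}^n (u+t_i)^{\beta_i}, \qquad
\varphi_\beta^{\otimes j}=\varphi_\beta(u_1)\cdots\varphi_\beta(u_j) .
\end{equation*}
For a set $B$ of multi-indices, let $r_j(B)$ be the dimension of the span of the $\varphi_\beta^{\otimes j}$, $\beta\in B$. Finally, put $\delta=\delta(P)=r_1(A)-1$.
\end{defn}

These ranks do not change when $P$ is multiplied by a monomial. No two of the $\varphi_\beta$ are proportional, so $\delta\geq1$.

For linear forms $L=(L_0,\ldots,L_n)$ in $m$ variables, consider the dimension of the span of the products $L^\beta$, $\beta\in A$. It takes its maximal value $\rho_m$ on a nonempty Zariski open set of tuples $L$. We have
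\begin{equation} \label{eq:generic}
\rho_{j+1}\geq r_j(A), \qquad \rho_2=\delta+1 .
\end{equation}
For the inequality, take $L_i(f)=f(t_i)$ on the space of polynomials $f(\zeta)$ of degree at most $j$. The value of $L^\beta$ at $f=(\zeta+u_1)\cdots(\zeta+u_j)$ is $\varphi_\beta^{\otimes j}$. For the equality, note that rescaling the $L_i$ does not affect the dimension, so $\rho_2$ is attained by forms $u+\tau_iv$. The relevant minors are integer polynomials in the $\tau_i$, so $\rho_2$ is attained at $\tau_i=t_i$.

\section{Restricting to a line} \label{section:line}

\begin{prop} \label{prop:line}
Let $n\geq3$, and let $P\in\sI(n)$ be reduced and indecomposable. Then $\delta\geq e$. In particular, if $e=d$, then the $\varphi_\beta$, $\beta\in A$, span all polynomials of degree at most $d$.
\end{prop}

This is false for $n=2$, since the sharp polynomials of~\cite{DKR} have only about $d/2$ terms. We prove it by letting two of the $n+1$ marked points of the line collide.

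Permute the variables so that the maximum defining $e$ is attained with $\{i,j\}=\{n-1,n\}$. Write
\begin{equation*}
X'=(X_0,\ldots,X_{n-2}), \quad Y=X_{n-1}, \quad Z=X_n, \quad U=X_0+\cdots+X_{n-2},
\end{equation*}
so that $S=U+Y+Z$. For a multi-index $\beta$ put $\beta'=(\beta_0,\ldots,\beta_{n-2})$, and call $\abs{\beta'}$ the \emph{level} of $\beta$. Then $e$ is the highest level occurring in $A$.

Let $L_i=u+t_i$ for $i\leq n-2$. Let $W$ be the span over the field $\C(\varepsilon)$ of the polynomials
\begin{equation*}
L^{\beta'}(1+\varepsilon u)^{\beta_n}, \qquad \beta\in A .
\end{equation*}
By \eqref{eq:generic}, $\dim W\leq\delta+1$. Let $W_0\subset\C[u]$ be the complex vector space obtained by setting $\varepsilon=0$ in the elements of $W\cap\C[\varepsilon,u]$. Elements whose values at $\varepsilon=0$ are independent are themselves independent, so
\begin{equation} \label{eq:W0}
\dim W_0\leq\delta+1 .
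\end{equation}
Clearly $L^{\beta'}\in W_0$ for $\beta\in A$. The difficulty is that $P$ may have no terms at all on many levels. The following lemma supplies the missing degrees.

\begin{lemma} \label{lemma:raise}
Let $B\subset A$, and suppose that $P_B\equiv(Y+Z)G$ modulo $S$. Here $G\neq0$ is homogeneous of degree $d-1$, and all its monomials have level $k$ and are divisible by $(X')^\gamma$. Then $W_0$ contains a multiple of $L^\gamma$ of degree exactly $k+1$.
\end{lemma}

\begin{proof}
The polynomial $G$ is homogeneous in $(Y,Z)$. Write $G=(Y+Z)^hG_1$ with $G_1(X',1,-1)\neq0$, and then write $G_1(X',1,-1)=U^{h'}R(X')$ with $R$ not divisible by $U$. Thus $R$ is homogeneous of degree $k-h'$. As $n\geq3$, the form $U$ involves at least two variables, so $(X')^\gamma$ divides $R$. Put $\nu=k+h+1$ and $c=h+h'+1$. Substituting $Z=-Y-U$, we find that on $S=0$
\begin{equation} \label{eq:cone}
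P_B=\sum_{j=\nu}^d\Phi_j(X')\,Y^{d-j}, \qquad \Phi_\nu=\pm U^cR,
\end{equation}
where $\Phi_j$ is homogeneous of degree $j$.

Let $y=(y_0,\ldots,y_{n-2})\in\C^{n-1}$, and put $\xi=\sum y_i$ and $\eta=\sum t_iy_i$. The substitution
\begin{equation*}
X_i=\varepsilon y_iL_i \quad (i\leq n-2), \qquad Y=\xi-\varepsilon\eta, \qquad Z=-\xi(1+\varepsilon u)
\end{equation*}
makes $S$ vanish identically. Since $Y$ does not depend on $u$, it turns $P_B$ into an element of $W$. We compute this element from \eqref{eq:cone}, divide by $\varepsilon^\nu$, and set $\varepsilon=0$. For $\xi\neq0$ the result is
\begin{equation} \label{eq:inW0}
(\xi u+\eta)^c\,R(y_0L_0,\ldots,y_{n-2}L_{n-2})\in W_0 .
\end{equation}
By continuity \eqref{eq:inW0} holds for all $y$.

Neither $\eta$ nor $R(y)$ vanishes identically on the hyperplane $\xi=0$; here we use $n\geq3$ again. Fix $y$ with $\xi=0$, $\eta\neq0$, and $R(y)\neq0$. Replacing $y_0$ by $y_0+\tau$ in \eqref{eq:inW0} gives
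\begin{equation*}
(\tau L_0+\eta)^c\,R\bigl((y_0+\tau)L_0,y_1L_1,\ldots,y_{n-2}L_{n-2}\bigr)\in W_0
\qquad \text{for all } \tau\in\C.
\end{equation*}
Expand the second factor as $\sum_m \tau^mR_m(u)$. Every $R_m$ is a multiple of $L^\gamma$ of degree at most $k-h'$, and the coefficient of $u^{k-h'}$ in $R_0$ is $R(y)$. The coefficient of $\tau^{h'+1}$ in the product lies in $W_0$, and it equals
\begin{equation*}
\sum_{i=0}^{h'+1}\binom{c}{i}\eta^{c-i}L_0^i\,R_{h'+1-i} .
\end{equation*}
Since $h'+1\leq c$, the last summand has degree exactly $k+1$. The others have lower degree.
\end{proof}

For a monic polynomial $\mu$ and $k\geq\deg\mu$, let the \emph{block} $[\mu,k]$ be the space of multiples of $\mu$ of degree at most $k$.

\begin{lemma} \label{lemma:glue}
If the blocks $[\mu_1,k_1]$ and $[\mu_2,k_2]$ have a nonzero element in common, then their sum is $[\gcd(\mu_1,\mu_2),\max(k_1,k_2)]$.
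\end{lemma}

\begin{proof}
The sum is contained in the stated block. The intersection is the block $[\operatorname{lcm}(\mu_1,\mu_2),\min(k_1,k_2)]$. As $\dim[\mu,k]=k+1-\deg\mu$, the dimensions agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
For $\alpha\in K$ let $E_\alpha=[L^{\alpha'},\abs{\alpha'}+1]$. This block contains $L^{\beta'}$ for every neighbor $\beta$ of $\alpha$. We claim that $E_\alpha\subset W_0$ for all $\alpha\in K$.

We use induction on the level. Suppose that the claim holds below level $k$. Say that two points of $K$ are \emph{joined} if they have a common neighbor of level at most $k$. Joined points have level at most $k$ themselves. Let $C$ be a component of the resulting graph that contains a point of level $k$. Let $Q_C$ be the part of $Q$ supported on $C$, and let $G\neq0$ be the part of $Q_C$ of level $k$. Let $L^\gamma$ be the greatest common divisor of the $L^{\alpha'}$, $\alpha\in C$.

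If $\beta$ has level at most $k$ and is a neighbor of a point of $C$, then every point of $K$ with neighbor $\beta$ lies in $C$. Hence $X^\beta$ has the same coefficient in $SQ_C$ as in $P$. The part of $SQ_C$ of level at most $k$ is therefore $P_B$ for some $B\subset A$, that is,
\begin{equation} \label{eq:trunc}
P_B=SQ_C-UG=S(Q_C-G)+(Y+Z)G .
\end{equation}

Let us check that $[L^\gamma,k]\subset W_0$. Suppose first that all points of $C$ have level $k$. Then $\alpha'=\gamma$ for all $\alpha\in C$, and $P_B=(Y+Z)G\neq0$. So some $\beta\in A$ has $\beta'=\gamma$, and $[L^\gamma,k]=\C L^\gamma\subset W_0$.

Otherwise, attach to each $\alpha\in C$ the block $[L^{\alpha'},\min(\abs{\alpha'}+1,k)]$. The blocks of two joined points both contain $L^{\beta'}$, where $\beta$ is the common neighbor. By Lemma~\ref{lemma:glue} the sum of all these blocks is $[L^\gamma,k]$. For a point of level less than $k$, the block lies in $W_0$ by the induction hypothesis. For a point of level $k$, the block is one-dimensional, so it is contained in the block of every point joined to it. Following a path to a point of lower level, we see that it too lies in $W_0$.

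Thus $[L^\gamma,k]\subset W_0$ in both cases. By \eqref{eq:trunc} and Lemma~\ref{lemma:raise} we get $[L^\gamma,k+1]\subset W_0$. This block contains $E_\alpha$ for every $\alpha\in C$, and the claim follows.

Since $K$ is connected, Lemma~\ref{lemma:glue} shows that the sum of all $E_\alpha$ is a block $[\mu,k']$. We have $\mu=1$ because no variable divides $Q$. We have $k'\geq e$ because every element of $A$ is a neighbor of a point of $K$. So $\dim W_0\geq e+1$, and \eqref{eq:W0} gives $\delta\geq e$.
\end{proof}

\section{The degree bounds} \label{section:bounds}

A finite family of nonzero vectors is \emph{connected} if it cannot be divided into two nonempty subfamilies whose spans meet only in zero. Every finite family of nonzero vectors is a disjoint union of connected subfamilies whose spans form a direct sum. For a family $v=(v_\beta)$, we write $\rk_Bv$ for the dimension of the span of the $v_\beta$ with $\beta\in B$.

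Inequality \eqref{eq:kneser} below is the linear Kneser theorem of~\cite{MZ}, in the form given in~\cite{LoP}. We also need a relative version, and we prove both by the ear decomposition argument of~\cite{LoP}.

\begin{lemma} \label{lemma:kneser}
Suppose that the family $(v_\beta\otimes w_\beta)_{\beta\in A}$ is connected. Then for every nonempty $B\subset A$,
\begin{equation} \label{eq:relative}
\rk_A(v\otimes w)-\rk_B(v\otimes w)\geq(\rk_Av-\rk_Bv)+(\rk_Aw-\rk_Bw) .
\end{equation}
In particular, taking for $B$ a single point,
\begin{equation} \label{eq:kneser}
\rk_A(v\otimes w)\geq\rk_Av+\rk_Aw-1 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find, for $B\neq A$, a nonempty $C\subset A\setminus B$ such that \eqref{eq:relative} holds with $B\cup C$ in place of $A$. By connectedness there is a minimal $C\subset A\setminus B$ for which some nonzero tensor $\Theta=\sum_{\beta\in C}\lambda_\beta v_\beta\otimes w_\beta$ lies in the span of the tensors indexed by $B$. By minimality, the tensors indexed by $C$ are independent, all $\lambda_\beta$ are nonzero, and $\Theta$ is unique up to a scalar. So adding $C$ to $B$ raises the rank of $v\otimes w$ by $\abs{C}-1$. Suppose it raises the ranks of $v$ and $w$ by $x$ and $y$.

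As $f$ runs over the functionals vanishing on all $v_\beta$ with $\beta\in B$, the vectors $(\lambda_\beta f(v_\beta))_{\beta\in C}$ fill a space of dimension $x$. As $g$ runs over all functionals, the vectors $(g(w_\beta))_{\beta\in C}$ fill a space of dimension $\rk_Cw$. These two spaces annihilate each other, because $(f\otimes g)(\Theta)=0$. Hence $x+\rk_Cw\leq\abs{C}$.

Contracting $\Theta$ with a suitable functional on the first factor gives a nonzero vector in the span of the $w_\beta$, $\beta\in C$, that also lies in the span of the $w_\beta$, $\beta\in B$. Hence $y\leq\rk_Cw-1$, and $x+y\leq\abs{C}-1$.
\end{proof}

We next use the fact that coordinatewise powers of a line are linear spaces; see~\cite{BCK}. Put $\omega_i=\prod_{l\neq i}(t_i-t_l)^{-1}$. By Lagrange interpolation, if $\deg f\leq n$, then $\sum\omega_if(t_i)$ is the coefficient of $\zeta^n$ in $f(\zeta)$. Therefore
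\begin{equation} \label{eq:param}
X_i=\omega_if(t_i), \qquad \deg f\leq n-1,
\end{equation}
is a linear parametrization of the hyperplane $S=0$. For a homogeneous polynomial $F=\sum a_\beta X^\beta$, let $\widehat F$ be its value at $f=(\zeta+u_1)\cdots(\zeta+u_{n-1})$, so that
\begin{equation*}
\widehat F(u_1,\ldots,u_{n-1})=\sum a_\beta\,\omega^\beta\,\varphi_\beta^{\otimes(n-1)} .
\end{equation*}
By homogeneity, $S$ divides $F$ if and only if $\widehat F=0$.

\begin{lemma} \label{lemma:growth}
Let $P\in\sI(n)$ be indecomposable. For $1\leq j\leq n-1$ the family $(\varphi_\beta^{\otimes j})_{\beta\in A}$ is connected, and
\begin{equation*}
r_j(A)\geq r_{j-1}(A)+\delta\geq j\delta+1 .
\end{equation*}
Moreover, $N(P)\geq r_{n-1}(A)+1\geq(n-1)\delta+2$.
\end{lemma}

\begin{proof}
Let $\emptyset\neq B\subsetneq A$. Then $\widehat{P_B}=-\widehat{P_{A\setminus B}}\neq0$. Fixing general values of $u_{j+1},\ldots,u_{n-1}$ gives a nonzero element in the span of the $\varphi_\beta^{\otimes j}$ over $B$ that also lies in their span over $A\setminus B$. So the family is connected. The bound for $r_j(A)$ follows from \eqref{eq:kneser} and $r_0(A)=1$. Finally, $\widehat P=0$ is a nontrivial linear relation among the $N(P)$ tensors $\varphi_\beta^{\otimes(n-1)}$.
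\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}(i) and (ii)]
Part (ii) follows from Lemma~\ref{lemma:growth} and Proposition~\ref{prop:line}.

For (i), write $z\in\C^{n+1}$ as $(z',z'')$, where $z'\in\C^{\ell+1}$ consists of the coordinates carrying the less frequent sign. For an $(n-\ell)\times(\ell+1)$ matrix $M$, let $V_M\subset\C^A$ be the span of the vectors $(z^\beta)_{\beta\in A}$ with $z''=Mz'$. After a linear change of variables, a general tuple of $n+1$ linear forms in $\ell+1$ variables is $(z',Mz')$. So $\dim V_M=\rho_{\ell+1}$ for all $M$ in a nonempty Zariski open set.

The unitary group is Zariski dense in the complex square matrices, and $n-\ell\geq\ell+1$. We can therefore choose such an $M$ with orthonormal columns. For $z$ and $w$ in the graph of $M$ we then have $\sum\sigma_iz_i\bar w_i=0$, and hence
\begin{equation*}
\sum_{\beta\in A}c_\beta\sigma^\beta z^\beta\bar w^\beta=P(\sigma_0z_0\bar w_0,\ldots,\sigma_nz_n\bar w_n)=0 .
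\end{equation*}
Thus the nondegenerate Hermitian form on $\C^A$ with diagonal entries $c_\beta\sigma^\beta$ vanishes identically on $V_M$. By \eqref{eq:generic}, Lemma~\ref{lemma:growth}, and Proposition~\ref{prop:line}, the number of entries of each sign is at least
\begin{equation} \label{eq:eachsign}
\dim V_M\geq r_\ell(A)\geq\ell\delta+1\geq\ell e+1 . \qedhere
\end{equation}
\end{proof}

\section{Sharp polynomials} \label{section:sharp}

Consider the generalized Whitney polynomial
\begin{equation} \label{eq:whitney}
p=x_1^d+(s-x_1)(1+x_1+\cdots+x_1^{d-1}) .
\end{equation}
It is indecomposable, as its coefficients become positive when we change the signs of $x_{a+1},\ldots,x_n$. It has $N_+=(a-1)d+1$ and $N_-=bd$. Hence $\min(N_+-1,N_-)=\ell d$ and $N-1=(n-1)d$. In this sense \eqref{eq:signed} and \eqref{eq:total} are sharp for all $a$, $b$, and $d$.

In three dimensions there are other examples. For $s=x_1+x_2-x_3$, so that $\ell=1$, take
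\begin{equation*}
p=(x_1+x_2)^d-(1+x_3)^d+1 .
\end{equation*}
Here $N_+=d+1$ and $N_-=d$. A sum of terms of $p-1$ that vanishes on $s=1$ must be a multiple of $p-1$, because its part in $x_1,x_2$ is homogeneous and depends only on $x_1+x_2$. So $p$ is indecomposable. For $d\geq2$ the quotient $(p-1)/(s-1)$ has more than $d$ terms. This explains the conditions in parts (iii) and (iv) of Theorem~\ref{thm:main}.

Both of those parts rest on the following proposition.

\begin{prop} \label{prop:rigid}
Let $n\geq4$, and let $P\in\sI(n)$ be indecomposable with coefficients in $\F$. If $r_2(A)=2\delta+1$, then $Q$ has at most $\delta$ terms.
\end{prop}

We will prove it by cutting $P$ into two smaller polynomials that share one monomial. The next lemma provides that monomial.

\begin{lemma} \label{lemma:rankone}
Let $n\geq3$, and let $F$ be homogeneous of degree $d$ with coefficients in $\F$. Suppose that $\widehat F=\kappa\,\psi(u_1)\cdots\psi(u_{n-1})$, where $\kappa\neq0$ and $\psi$ is monic. Then $\psi=\varphi_\gamma$ for some $\gamma$ with $\abs{\gamma}=d$, and $F\equiv cX^\gamma$ modulo $S$ for some nonzero $c\in\F$.
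\end{lemma}

\begin{proof}
Write $\psi=(u+\tau_1)\cdots(u+\tau_k)$, where $k\leq d$. In the parametrization \eqref{eq:param}, the restriction of $F$ to $S=0$ is
\begin{equation*}
\kappa\,f_{n-1}^{\,d-k}\,f(\tau_1)\cdots f(\tau_k),
\end{equation*}
where $f_{n-1}$ is the coefficient of $\zeta^{n-1}$ in $f$. Since $\F$ is algebraically closed, each of these linear factors is proportional on $S=0$ to a form $\sum a_iX_i$ with all $a_i\in\F$. On the other hand, for $\tau\notin\{t_0,\ldots,t_n\}$, Lagrange interpolation gives
\begin{equation*}
f_{n-1}=\sum_i t_iX_i, \qquad f(\tau)=\prod_l(\tau-t_l)\,\sum_i\frac{X_i}{\tau-t_i} .
\end{equation*}
If either of these were a factor, then a M\"obius transformation would take each $t_i$ to $a_i$. The cross ratio of $t_0,\ldots,t_3$ would lie in $\F$, which is impossible. So $k=d$ and every $\tau_j$ is one of the $t_i$, that is, $\psi=\varphi_\gamma$. Then $S$ divides $F-cX^\gamma$ for $c=\kappa/\omega^\gamma$. Evaluating at $(-n,1,\ldots,1)$ shows that $c\in\F$.
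\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We use induction on $\delta$. Call a set $B\subset A$ \emph{small} if $r_1(B)\leq\delta$. There are two cases.

\medskip
\textbf{Some small set has $r_2(B)<\abs{B}$: Cut $P$ in two.}

Choose a small set $B_0$ for which the family $(\varphi_\beta^{\otimes2})$ is minimally dependent, and hence connected. Let $V$ be the span of the $\varphi_\beta$, $\beta\in B_0$. Then $2\leq\dim V\leq\delta$. Put
\begin{equation*}
h=\delta+1-\dim V, \qquad B=\{\beta\in A:\varphi_\beta\in V\} .
\end{equation*}
By \eqref{eq:kneser}, $r_2(B)\geq r_2(B_0)\geq2\dim V-1$. Let $\pi$ be the quotient map modulo $V$. The nonzero tensors $\pi\varphi_\beta\otimes\varphi_\beta$, $\beta\in A\setminus B$, then span a space of dimension at most $r_2(A)-r_2(B)\leq2h$.

Divide these tensors into connected families, indexed by $C_1,\ldots,C_m$, whose spans form a direct sum. Let $h_i\geq1$ be the rank of $(\pi\varphi_\beta)_{\beta\in C_i}$, so that $\sum h_i\geq h$. Let $V_i$ be the span of the polynomials $u_1\mapsto\widehat{P_{C_i}}(u_1,\ldots,u_{n-1})$ as $u_2,\ldots,u_{n-1}$ vary. As $P$ is indecomposable, $V_i\neq0$.

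Apply $\pi$ in the variable $u_1$ to the relation $\widehat P=0$, and fix $u_3,\ldots,u_{n-1}$. The terms indexed by $B$ disappear. Since the sum of the spans is direct, the contribution of each $C_i$ vanishes separately. This means that $V_i\subset V$. As $V_i$ also lies in the span of the $\varphi_\beta$, $\beta\in C_i$, we get $r_1(C_i)\geq h_i+\dim V_i$. By \eqref{eq:kneser},
\begin{equation*}
2h\geq\sum_i\bigl(h_i+r_1(C_i)-1\bigr)\geq\sum_i(2h_i+\dim V_i-1)\geq2h .
\end{equation*}
So $\sum h_i=h$, $\dim V_i=1$, and $r_1(C_i)=h_i+1$. For $C=C_1$ and $C'=A\setminus C$ we obtain
\begin{equation} \label{eq:pieces}
r_1(C)=h_1+1, \qquad r_1(C')\leq\delta-h_1+1, \qquad 1\leq h_1<\delta .
\end{equation}
Both $C$ and $C'\supset B$ have at least two elements.

The polynomial $\widehat{P_C}$ is symmetric and $\dim V_1=1$, so Lemma~\ref{lemma:rankone} applies to $P_C$. With $c$ and $\gamma$ from that lemma,
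\begin{equation*}
P_1=P_C-cX^\gamma \qquad \text{and} \qquad P_2=P_{C'}+cX^\gamma
\end{equation*}
lie in $\sI(n)$, have coefficients in $\F$, and add up to $P$. A nonempty sum of terms of $P_i$ that avoids $X^\gamma$ is a sum of some, but not all, of the terms of $P$. It is therefore not divisible by $S$. It follows that $X^\gamma$ occurs in both $P_1$ and $P_2$, and that both are indecomposable.

Their sets of exponents are $C\cup\{\gamma\}$ and $C'\cup\{\gamma\}$. Specializing variables in $\widehat{P_C}=-\widehat{P_{C'}}=\kappa\varphi_\gamma^{\otimes(n-1)}$ shows that adding $\gamma$ to $C$ or to $C'$ changes neither $r_1$ nor $r_2$. Inequality \eqref{eq:relative} for the connected family $(\varphi_\beta^{\otimes2})_{\beta\in A}$ gives
\begin{equation*}
r_2(C)\leq r_2(A)-2\bigl(r_1(A)-r_1(C)\bigr)=2r_1(C)-1,
\end{equation*}
and the same for $C'$. Lemma~\ref{lemma:growth}, applied to $P_1$ and $P_2$, gives the opposite inequalities. Thus $P_1$ and $P_2$ satisfy the hypothesis of the proposition. By \eqref{eq:pieces} and induction, $Q=P_1/S+P_2/S$ has at most $h_1+(\delta-h_1)=\delta$ terms.

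\medskip
\textbf{Every small set has $r_2(B)=\abs{B}$: Count the variables.}

By Lemma~\ref{lemma:growth}, $\abs{A}\geq(n-1)\delta+2\geq3\delta+2$. We claim that a small set has at most $\delta$ elements.

Let $B$ be a maximal small set. There is a linear functional that vanishes on $\varphi_\beta$, $\beta \in A$, exactly when $\beta\in B$. Applied to the first factor of $\varphi_\beta^{\otimes2}$, it gives zero for $\beta\in B$ and a nonzero multiple of $\varphi_\beta$ otherwise. Hence
\begin{equation} \label{eq:hyperplane}
\abs{B}+r_1(A\setminus B)=r_2(B)+r_1(A\setminus B)\leq r_2(A)=2\delta+1 .
\end{equation}
If $A\setminus B$ is not small, then $\abs{B}\leq\delta$ as claimed. Otherwise $A\setminus B$ lies in a maximal small set $B'$. Adding \eqref{eq:hyperplane} for $B$ and for $B'$ gives
\begin{equation*}
\abs{A}+\abs{B\cap B'}+r_1(A\setminus B)+r_1(A\setminus B')\leq4\delta+2 .
\end{equation*}
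The sets $B\cap B'$, $A\setminus B$, and $A\setminus B'$ cover $A$. So the left side is at least $(3\delta+2)+(\delta+1)$, a contradiction. The claim is proved.

We may divide by a monomial and assume that $P$ is reduced. The set of $\beta\in A$ with $\beta_i>0$ is small, because these $\varphi_\beta$ vanish at $-t_i$ and some other $\varphi_\beta$ does not. Hence each variable occurs in at most $\delta$ terms. All but at most $n+1$ terms involve at least two variables, so
\begin{equation*}
(n+1)\delta\geq2\abs{A}-(n+1)\geq2(n-1)\delta+3-n .
\end{equation*}
That is, $(n-3)\delta\leq n-3$, and $\delta=1$. Now $P$ has at least $n+1$ terms and each variable occurs in at most one, so $P=\sum c_iX_i^d$. For $d\geq2$ any three of the $(u+t_i)^d$ are independent. Thus $d=1$, and $Q$ has one term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}(iii)]
Put $j=n-1$ in the first case and $j=\ell$ in the second. In the second case $n\geq2\ell+1\geq5$. By Lemma~\ref{lemma:growth} and \eqref{eq:eachsign}, equality implies
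\begin{equation*}
je+1\geq r_j(A)\geq r_2(A)+(j-2)\delta\geq j\delta+1\geq je+1 .
\end{equation*}
So $\delta=e$ and $r_2(A)=2\delta+1$. Lemma~\ref{lemma:connected} and Proposition~\ref{prop:rigid} now give $d\leq\abs{K}\leq e\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and (iv)]
In either case of equality, Theorem~\ref{thm:proj} shows that $q=(p-1)/(s-1)$ has exactly $d$ terms. Let $p_j$ and $q_j$ denote homogeneous parts. Then $q_0=1$, $q_d=0$, and $p_j=s\,q_{j-1}-q_j$ for $1\leq j\leq d$.

Let $1\leq j<d$. If $q_j$ had no monomial in common with $s\,q_{j-1}$, then $(s-1)(q_0+\cdots+q_{j-1})$ would be a sum of some, but not all, of the terms of $p-1$. Hence $q_0,\ldots,q_{d-1}$ are nonzero, each is a single term, and $q_{j-1}$ divides $q_j$. This proves (iv).

The part $p_d$ has $n$ terms. For $j<d$, the part $p_j$ has $n-1$ terms if $q_j$ is a term of $s\,q_{j-1}$, and $n$ terms otherwise. So $N=(n-1)d+1$ exactly when $p$ is a generalized Whitney polynomial.
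\end{proof}

\section{Connection to CR geometry} \label{section:CR}

In homogeneous coordinates $Q(a,b)$ is given by $\langle z,z\rangle=0$, where
\begin{equation*}
\langle z,w\rangle=\sum_{i=0}^n\sigma_iz_i\bar w_i
\end{equation*}
has $a$ positive and $b+1$ negative signs. As in~\cite{LP1}, a rational map of hyperquadrics is \emph{decomposable} if, in some homogeneous coordinates, it is the direct sum of two polynomial maps, each of which takes the source into a hyperquadric. A monomial map is \emph{monomial-indecomposable} if it is not such a sum of two monomial maps.

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
Compose $f$ with the defining form of $Q(a',b')$, and replace $\abs{z_i}^2$ by $X_i$. The components of $f$ are multiples of distinct monomials. So the result is a polynomial of degree $d$ with $a'$ positive and $b'+1$ negative coefficients. It is divisible by $\sum\sigma_iX_i$, and hence equals $P(\sigma_0X_0,\ldots,\sigma_nX_n)$ for a reduced $P\in\sI(n)$. A decomposition of $P$ would give a monomial decomposition of $f$.

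Theorem~\ref{thm:proj} gives $\ell e\leq\ell'$ and $(n-1)e\leq N-1$. In case (i) we have $e=d$, and (ii) follows from \eqref{eq:e}. The map corresponding to \eqref{eq:whitney} attains both bounds in (i).
\end{proof}

Rational maps of unbounded degree into a fixed hyperquadric are given in \cite{DL,LP1}, and indecomposability was introduced in~\cite{LP1} to exclude such examples. We finish by showing that it does not suffice.

\begin{prop} \label{prop:rational}
Let $n=a+b\geq2$. For every $d\geq6$ there is an indecomposable rational map $Q(a,b)\to Q(2n+1,2n)$ of degree $d$ with linearly independent components.
\end{prop}

\begin{proof}
Let $\mu$ run over the $2n+1$ quadratic monomials divisible by $z_0$ or $z_1$. Define $G_\mu$ and $H_\mu$ by
\begin{equation*}
\sum_\mu G_\mu(z)\,\mu(\bar w)=\langle z,w\rangle\,(z_0^{d-1}\bar w_0+z_1^{d-1}\bar w_1),
\qquad H_\mu(z)=z_2^{d-2}\mu(z) .
\end{equation*}
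Explicitly, the $G_\mu$ are
\begin{equation*}
\sigma_iz_iz_0^{d-1}\ \ (i\neq1), \qquad \sigma_iz_iz_1^{d-1}\ \ (i\neq0), \qquad
\sigma_1z_1z_0^{d-1}+\sigma_0z_0z_1^{d-1} .
\end{equation*}
The $G_\mu$ and $H_\mu$ have no common factor, and they form a basis of a space $E$ of dimension $4n+2$. Since
\begin{equation*}
\norm{G+H}^2-\norm{G-H}^2=4\operatorname{Re}\sum_\mu G_\mu\overline{H_\mu}
\end{equation*}
vanishes on $Q(a,b)$, the map $f=(G+H,G-H)$ takes $Q(a,b)$ to $Q(2n+1,2n)$. It has degree $d$.

Let $r(z,\bar w)\in E\otimes\overline E$ be Hermitian and divisible by $\langle z,w\rangle$. We claim that its matrix in the basis $(G,H)$ has the form
\begin{equation} \label{eq:matrix}
\begin{pmatrix} 0 & cI \\ \bar cI & * \end{pmatrix}, \qquad c\in\C .
\end{equation}
Write $r=g_0z_0^{d-1}+g_1z_1^{d-1}+g_2z_2^{d-2}$, where the first two summands collect the terms containing some $G_\mu(z)$. Thus $g_0(z,\bar w)$ and $g_1(z,\bar w)$ are linear in $z$.

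Fix a general $w$, and restrict to a general line in the hyperplane $\langle z,w\rangle=0$. On this line $z_0$ and $z_1$ are coordinates, and $z_2$ is a combination of them with nonzero coefficients. The binary form $g_0z_0^{d-1}+g_1z_1^{d-1}$ has at most four terms. It vanishes to order at least $d-2\geq4$ at a point with $z_0z_1\neq0$. By the Vandermonde determinant it is zero, so $g_0$ and $g_1$ vanish on the line.

It follows that $g_i=\langle z,w\rangle\overline{A_i(w)}$ for polynomials $A_0$ and $A_1$. The monomials $z_1z_0^{d-1}$ and $z_0z_1^{d-1}$ occur together in a single $G_\mu$, which forces $w_1A_0=w_0A_1$. Hence $A_i=w_iC$ for a form $C$ of degree $d-2$, and
\begin{equation*}
g_0z_0^{d-1}+g_1z_1^{d-1}=\sum_\mu G_\mu(z)\,\overline{C(w)\mu(w)} .
\end{equation*}
In particular $z_0^2C$ and $z_1^2C$ lie in $E$. A monomial of $C$ other than $z_2^{d-2}$ would then be divisible by both $z_0^{d-3}$ and $z_1^{d-3}$, which its degree does not allow. So $C=\bar cz_2^{d-2}$ for some $c$, and \eqref{eq:matrix} follows.

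A decomposition of $f$ would give $E=E_1\oplus E_2$ with both summands nonzero, and a nondegenerate Hermitian element of each $E_i\otimes\overline{E_i}$ vanishing on $Q(a,b)$. After polarization these elements are divisible by $\langle z,w\rangle$. Each has rank less than $4n+2$, so $c=0$ in \eqref{eq:matrix}. Then $E_1$ and $E_2$ both lie in the span of the $H_\mu$, which is a contradiction.
\end{proof}

\end{document}
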